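\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Sew}{{\mathcal S}}
\newcommand{\cc}{{\mathsf c}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\bos}{{\operatorname{bos}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
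\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\title[Superconformal blocks in all genera]{Sewing and factorization of superconformal blocks on supercurves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conformal blocks of an $N=1$ vertex operator superalgebra on families of supercurves with Neveu--Schwarz and Ramond punctures.
If the even subalgebra is $C_2$-cofinite, we prove that the blocks form vector bundles with projectively flat connections and that their sewing converges.
If it is also rational, we prove factorization for both types of punctures.
This constructs the chiral $N=1$ superconformal field theory of such an algebra in every genus, including the dependence on the odd moduli.
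For a holomorphic algebra, such as the Conway module, the blocks form a line bundle for both parities of the spin structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Recall that an {\it $N=1$ vertex operator superalgebra} is a vertex superalgebra $V=\bigoplus_{n\in\frac12\Z_{\ge0}}V_n$ with a vector $\tau\in V_{3/2}$ whose modes generate an action of the Neveu--Schwarz algebra $(L_n,G_r)$.
We require that $V_n$ be the $n$-eigenspace of $L_0$, finite dimensional and of parity $2n$, and that $V_0=\C\vac$.
We write $V=A\oplus J$ for the decomposition into even and odd parts.
The fields of $V$ live on {\it supercurves}, i.e., on families $X\to S$ of compact complex $1|1$-dimensional supermanifolds with a maximally nonintegrable distribution $\DD$ of rank $0|1$.

For ordinary vertex operator algebras one knows how to pass from the algebra to a chiral conformal field theory in the sense of Segal \cite{Segal}.
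One has to show that the conformal blocks form vector bundles with projectively flat connections, that the series obtained by sewing a block converges to a block, and that all blocks on the sewn curve arise in this way.
After the work of Tsuchiya--Ueno--Yamada \cite{TUY}, Zhu \cite{Zhu} and many others, this was done for rational $C_2$-cofinite algebras by Damiolini--Gibney--Tarasca \cite{DGT} and Gui \cite{Gui}.

The same picture on the moduli of supercurves has been used in superstring theory since the 1980s (see \cite{AGNSV}, \cite{Cohn}).
Barron \cite{Ba1}, \cite{Ba2} established it in genus $0$ for Neveu--Schwarz punctures.
Heluani \cite{Heluani} defined vertex algebra bundles and conformal blocks on arbitrary supercurves, and Heluani and Van Ekeren \cite{HvE} studied blocks on elliptic supercurves in a related $N=2$ setting.
To our knowledge, convergence and factorization on supercurves of higher genus have remained open.
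The goal of this paper is to prove them in all genera, with both Neveu--Schwarz (NS) and Ramond (R) punctures.

\subsection{Main results}

Throughout we assume that $A$ is $C_2$-cofinite and that $J$ is a finitely generated $A$-module.
Let $X\to S$ be a family of supercurves with punctures $P_1,\ldots,P_n$ and local coordinates at them.
Attach to $P_i$ a $V$-module $M_i$ of the same type, NS or R, and set $M=\bigotimes M_i$.
We denote by $\BB(X;M)$ the sheaf of superconformal blocks (see Definition \ref{block-def}).

\subsubsection{Bundles of blocks}

We show that $\BB(X;M)$ is a vector bundle on $S$ with a natural projectively flat connection (see Theorem \ref{bundle-thm}).

\subsubsection{Convergence of sewing}

Suppose that $\wt X\to S$ has two more punctures of the same type, with coordinate discs of radii $r_1$, $r_2$.
They can be glued by the rule $z_1z_2=q$ in two ways, which differ by a sign of the odd coordinate.
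This gives two families $X^+$ and $X^-$.
For a block $\psi\in\BB(\wt X;M\ot N\ot N')$, where $N'$ is the contragredient of $N$, the sum over dual bases of $N$ and $N'$ gives formal series $\Sew^\pm\psi$ in $q$.
We prove that they converge absolutely for $0<|q|<r_1r_2$, that their sums are blocks on $X^\pm$, and that $\Sew^\pm$ respects the connections (see Theorem \ref{sewing-thm}).

\subsubsection{Factorization}

Assume in addition that $V$ is simple and that $A$ is rational and self-contragredient.
We prove that
$$(\Sew^+,\Sew^-):\ \bigoplus_N\BB(\wt X;M\ot N\ot N')\longrightarrow\BB(X^+;M)\oplus\BB(X^-;M)$$
is an isomorphism, where $N$ runs over the simple modules of the given type up to even isomorphism (see Theorem \ref{fact-thm}).
Treating the two gluings together allows us to include Ramond modules with an odd automorphism.
For NS punctures the statement simplifies to one about $X^+$ alone (see Corollary \ref{NS-cor}).

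\subsubsection{Holomorphic algebras}

If $V$ is its only simple NS module up to parity, then its vacuum blocks form a line bundle in every genus, for both even and odd spin structures (see Corollary \ref{hol-cor}).
This applies, for example, to Duncan's Conway module \cite{Duncan}.

\subsubsection{Method}

Penkov \cite{Penkov} showed that a $D$-module on a supermanifold is determined by its restriction to the bosonization.
We use an explicit form of this principle, in which the odd moduli are introduced by finitely many contour integrals of the supercurrent and of the stress tensor.
This device comes from the physics literature (see \cite{VV}, \cite{AGNSV}).
It reduces our problems to correlation functions on ordinary spin curves, which we view as blocks of the even algebra $A$.
The analytic input is then the theorem of Gui and Damiolini--Gibney--Tarasca for $A$ (Theorem \ref{even-thm}).
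For factorization it remains to recover the action of the odd fields at the new punctures.
We do this by a construction in the spirit of the dual fusion product of Gui and Zhang \cite{GZ}.
We work with smooth supercurves throughout and do not define blocks on nodal ones.

\subsection*{Conventions}

We work in the complex analytic category.
For a supermanifold $S$ we denote by $\NN\subset\OO_S$ the ideal generated by odd functions and by $S_\bos$ the corresponding submanifold.
The Koszul sign rule is in force, and the signs which it dictates are suppressed.
Weak $V$-modules are $\Z_2$-graded.
They have type NS if they are untwisted and type R if they are twisted by the parity automorphism.
A {\it module}, over $V$ or over $A$, is a weak module which is finitely generated over $A$ and on which $L_0$ is semisimple.
The change of parity is denoted by $\Pi$.

\section{Superconformal blocks and their restriction to the bosonization}

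\subsection{Definition of the blocks}\label{def-sec}

A {\it coordinate} at a puncture is a pair $(z,\theta)$, defined on a disc around it, such that $\DD$ is generated by $\pa_\theta+\theta\pa_z$ in the NS case and by $\pa_\theta+z\theta\pa_z$ in the R case.
An NS puncture is given by $z=\theta=0$, and an R puncture by $z=0$.
By a {\it punctured supercurve} we mean a family $X\to S$ with punctures and coordinates, having a puncture on each connected component of each fiber.
Let $X^\circ$ be the complement of the divisors $z=0$.
Sections of sheaves over $X^\circ$ are always required to be meromorphic at the punctures.

The operators $L_n$, $n\ge0$, and $G_r$, $r>0$, integrate to an action on $V$ of the group of superconformal coordinate changes.
Let $\VV_X$ be the associated bundle on $X^\circ$ (see \cite{Heluani}).
It is a union of bundles of finite rank, filtered by the weight.
Let $\om$ be the relative Berezinian.
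For a section $\si=\sum v\ot h(z,\theta)[dz|d\theta]$ of $\VV_X\ot\om$, meromorphic near a puncture, we denote by $Y(\si)$ the residue of $\sum h(z,\theta)Y(v;z,\theta)[dz|d\theta]$, where
$$Y(v;z,\theta)=Y(v,z)+\theta Y(G_{-1/2}v,z).$$
In the R case this formula is applied in the two-valued coordinates $(z,z^{1/2}\theta)$.
The operator $Y(\si)$ acts on $N\ot\OO_S$ for any module $N$ of the type of the puncture.

\begin{definition}\label{block-def}
For a section $\si$ of $\VV_X\ot\om$ over $X^\circ$, let $Y_P(\si)$ be the sum of the operators $Y(\si)$ at $P_1,\ldots,P_n$, acting on $M\ot\OO_S$.
The sheaf of {\it coinvariants} is the quotient of $M\ot\OO_S$ by the images of all the $Y_P(\si)$.
Its dual $\BB(X;M)$ is the sheaf of {\it superconformal blocks}.
\end{definition}

We will use three standard properties of this construction (see \cite{Ba3}, \cite{Heluani}).
They are local on $X^\circ$, so they apply to both types of punctures.

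First, the Neveu--Schwarz and Ramond algebras attach an operator $T(\xi)$ to each superconformal vector field $\xi$ meromorphic at a puncture.
We normalize the sign by $T(z\pa_z+\ldots)=-L_0$ for the dilation field.
The infinitesimal change of variables formula reads
\begin{equation}\label{cov-eq}
[T(\xi),Y(\si)]=Y(\LL_\xi\si),
\end{equation}
where $\LL_\xi$ is the Lie derivative.
Moreover, $[T(\xi),T(\xi')]-T([\xi,\xi'])$ is a scalar.

Secondly, the vectors $\vac$ and $\tau$ span a subbundle of $\VV_X$.
Its tensor product with $\om$ is an extension of the sheaf $\om^{-2}$ of superconformal vector fields by $\om$.
So over $X^\circ$, or over a Stein open subset of it, each such field $\xi$ lifts to a section $\si_\xi$ of $\VV_X\ot\om$.
With the appropriate sign of the lift we have, in any coordinate,
\begin{equation}\label{lift-eq}
Y(\si_\xi)=T(\xi)+\text{scalar}.
\end{equation}

Thirdly, if $S$ is even then $X^\circ$ comes from a family of spin curves $(C^\circ,L)$.
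Let $\VV_L$ be the usual vertex algebra bundle on $C^\circ$, in which $J$ is twisted by $L$.
Transport along $\theta$ by $\exp(\theta G_{-1/2})$ identifies $\VV_X\ot\om$ with $\VV_L\ot(\Om^1_{C^\circ/S}\oplus L)$.
The first summand acts by the usual modes, and the second by zero.
Thus $\BB(X;M)$ consists of the usual conformal blocks of $V$ on $(C,L)$, which we call {\it spin blocks}.

\subsection{Spin blocks and the even subalgebra}

Every spin block is a conformal block for $A$, or an {\it $A$-block} for short.
Here are the results on $A$-blocks that we need.

\begin{theorem}[{\cite[Sec.~7, 8, 11--13]{Gui}, \cite{DGT}}]\label{even-thm}
Consider a family of pointed compact Riemann surfaces with coordinates over a complex manifold, with $A$-modules attached to the marked points.

\noindent
(i) The coinvariants form a vector bundle, whose fibers are the coinvariants of the individual curves.
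If an $A$-block $\phi$ depends holomorphically on the position $y$ of a marked point, with the coordinate $z-y$, then $\pa_y\phi-\phi\circ L_{-1}$ is again an $A$-block.

\noindent
(ii) Suppose that two of the points carry modules $U$ and $U'$, that they have disjoint coordinate discs of radii $r_1,r_2$ with no other marked points, and that each component contains one of the remaining marked points.
Let $(e_a)$, $(e^a)$ be dual homogeneous bases of $U$, $U'$.
Then for a holomorphic family of $A$-blocks $\phi$ the series
$$\Sew_A\phi(w)=\sum_a\phi(w\ot q^{L_0}e_a\ot e^a),$$
with terms grouped by weight, converges absolutely and locally uniformly for $0<|q|<r_1r_2$.
Its sum is an $A$-block on the sewn curve.
The same holds for several pairs of points at once.

\noindent
(iii) If $A$ is rational then, for each value of $\log q$, the map $\Sew_A$ is an isomorphism from the direct sum over irreducible $U$ of the spaces of $A$-blocks onto the space of $A$-blocks on the sewn curve.
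\end{theorem}

Let $(C,L)$ be a punctured spin curve, and let $\Om\subset C$ be an open set containing $P=\{P_1,\ldots,P_n\}$.

\begin{definition}\label{system-def}
A {\it correlation system} on $\Om$ is a sequence $\Phi=(\Phi_k)_{k\ge0}$ of functions
$\Phi_k(v_1,x_1;\ldots;v_k,x_k;w)$, linear in $v_j\in\VV_L|_{x_j}$ and in $w\in M$, and holomorphic on $\Conf_k(\Om\setminus P)$, with the following properties.
\begin{enumerate}
\item $\Phi_k$ is supersymmetric in the pairs $(v_j,x_j)$, and a pair $(\vac,x_j)$ can be omitted.
\item The Laurent expansion of $\Phi_k$ in $x_1$ at $x_2$ is obtained from $\Phi_{k-1}$ by applying $Y(v_1,z(x_1)-z(x_2))$ to $v_2$.
Its expansion at $P_i$ is obtained by applying $Y(v_1,z(x_1))$ to the $i$th factor of $w$.
\end{enumerate}
\end{definition}

Taking $v_2=\vac$ in (2), we get the {\it derivative property}: differentiation in $x_j$ amounts to applying $L_{-1}$ to $v_j$.
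The next lemma is the usual propagation of vacua (see \cite[Ch.~10]{FBZ}, \cite{FS}, \cite{Gui2}).
We recall the argument, since we need it for superalgebras.

\begin{lemma}\label{prop-lem}
A spin block $\psi$ is the term $\psi_0$ of a unique correlation system $(\psi_k)$ on $C$.
For fixed $x_1,\ldots,x_k$ the functional $\psi_k$ is the unique spin block with $V$ inserted at these points whose value on the vacuum vectors is $\psi$.
This construction preserves holomorphic dependence on parameters.
\end{lemma}

\begin{proof}
Apply the strong residue theorem to the finite rank pieces of $\VV_L$.
It shows that the series $\psi(Y(v,z)w)$ at the various punctures are the expansions of a unique meromorphic section $\psi_1$, which depends holomorphically on parameters.

Let us check that $\psi_1$ is a block at a given point $x_0$.
A section of $\VV_L\ot\Om^1_C$ with poles at $P$ and $x_0$ extends to a holomorphic family $\si_x$ with poles of bounded order at $P$ and $x$.
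Here $x$ runs over a connected Stein open set containing $x_0$ and some $P_i$.
By analytic continuation it is enough to check the invariance under $\si_x$ for $x$ near $P_i$.
The Borcherds identity combines the residues at $x$ and at $P_i$ into an integral over a circle surrounding both points.
On that circle, and near the other punctures, expand $\si_x$ in powers of $z(x)$.
The coefficients are sections with poles only at $P$, so $\psi$ annihilates their action, as required.

A block with $V$ inserted is determined by its value on $\vac$, since $\vac$ generates $V$ and polar parts at the new point can be prescribed arbitrarily.
Iterating the construction gives $\psi_k$.
Supersymmetry follows from the locality of fields near a puncture.
\end{proof}

\subsection{Local reduction to spin blocks}

Our statements are local on $S$, so we can assume that $S=S_\bos\times\C^{0|m}$.
Let $X_0\to S$ be the pull-back of $X|_{S_\bos}$ under the projection.

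\begin{lemma}\label{split-lem}
After shrinking $S$, the following holds.

\noindent
(i) There is a superconformal isomorphism $f:X^\circ\to X_0^\circ$ over $S$ which is the identity over $S_\bos$.
On the punctured coordinate disc at $P_i$ it has the form $\exp(\xi_i)$, where $\xi_i$ is an even superconformal vector field, meromorphic at $P_i$, with coefficients in $\NN$.

\noindent
(ii) Set $\hat f=\bigotimes_i\exp(-T(\xi_i))$.
Then $\hat f$ identifies the coinvariants of $X$ with those of $X_0$.
In particular, the blocks on $X$ are exactly the functionals $\psi^0\circ\hat f$ with $\psi^0\in\BB(X_0;M)$.
\end{lemma}

\begin{proof}
(i) Such isomorphisms exist locally on $X$, by the existence of superconformal coordinates.
At the punctures we use the given ones.
Suppose that local isomorphisms on a finite covering agree modulo $\NN^k$.
Their discrepancy modulo $\NN^{k+1}$ is a \v Cech $1$-cocycle with values in meromorphic superconformal vector fields on $X|_{S_\bos}$, tensored with $\NN^k/\NN^{k+1}$.
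These are sections of a vector bundle on the underlying family of curves, with poles allowed at $P$.
The divisor $P$ is relatively ample, so over a small Stein base the cocycle is a coboundary once we allow poles of high enough order.
Since $\NN$ is nilpotent, we obtain $f$ in finitely many steps.
In coordinates $f$ is unipotent, and we let $\xi_i$ be its logarithm.

\noindent
(ii) The exponentials are finite sums.
By \eqref{cov-eq}, we have $Y_P(f^*\si)=\hat f^{-1}Y_P(\si)\hat f$ for every section $\si$ over $X_0^\circ$.
\end{proof}

The connection is given by the usual formula (see \cite[Ch.~17]{FBZ}, and \cite{Manin} for the action of the Neveu--Schwarz algebra on the moduli).
A vector field $\pa$ on $S$ lifts, locally on $S$, to a vector field $\hat\pa$ on $X^\circ$ preserving $\DD$.
This follows from the same vanishing of $H^1$.
In the coordinates at $P_i$ write $\hat\pa=\pa+\eta_i$, and set
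\begin{equation}\label{conn-eq}
\nabla_\pa=\pa+\sum_iT(\eta_i)\quad\text{on } M\ot\OO_S.
\end{equation}

\begin{theorem}\label{bundle-thm}
The sheaf $\BB(X;M)$ is a vector bundle.
Its fiber at a point $s\in S$ is the space of spin blocks on the fiber of $X$ over $s$.
Formula \eqref{conn-eq} defines a projectively flat connection on it.
\end{theorem}

\begin{proof}
By \eqref{cov-eq}, we have $[\nabla_\pa,Y_P(\si)]=Y_P(\LL_{\hat\pa}\si)$, so $\nabla_\pa$ acts on the coinvariants and on their dual.
Two lifts of $\pa$ differ by a superconformal vector field on $X^\circ$, which acts on the coinvariants by a scalar, by \eqref{lift-eq}.
The commutator of two lifts is a lift of the commutator, so the curvature is scalar.

If $S$ is even then the coinvariants are a quotient of the bundle of Theorem \ref{even-thm}(i) by an increasing union of coherent subsheaves, so they are coherent.
A coherent sheaf to which all vector fields lift is locally free.
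Its fibers are as stated, because sections over one curve extend to nearby curves when arbitrary poles at $P$ are allowed.
The general case follows from Lemma \ref{split-lem}(ii).
\end{proof}

\section{Sewing at Neveu--Schwarz and Ramond punctures}

\subsection{Gluing construction}\label{glue-sec}

Let $\wt X\to S$ be a punctured supercurve with punctures $P_1,\ldots,P_n,Q_1,Q_2$, where $Q_1$ and $Q_2$ have the same type $\eps$.
We assume that each component of each fiber contains one of the $P_i$.
Let the coordinates $(z_j,\theta_j)$ at $Q_j$ be defined on disjoint discs $|z_j|<r_j$ containing no other punctures.
Set $\HH=\{u\in\C\ |\ |e^u|<r_1r_2\}$ and $q=e^u$.

We define supercurves $X^\pm\to S\times\HH$ by removing the discs $|z_1|\le|q|/r_2$ and $|z_2|\le|q|/r_1$, and identifying the remaining annuli by the superconformal map
$$\gamma^\pm:\qquad z_2=\frac{q}{z_1},\qquad
\theta_2=\begin{cases}\pm\sqrt{-1}\,e^{u/2}\theta_1/z_1,&\eps=\mathrm{NS},\\ \pm\sqrt{-1}\,\theta_1,&\eps=\mathrm{R}.\end{cases}$$
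We call the resulting annulus in $X^\pm$ the {\it neck}.
Up to normalization these are the standard smoothings of the two types of nodes (see \cite{Cohn}, \cite{FKP}).
The odd gluing parameter of a Ramond node is included in this setup.
Indeed, the flow of $G_0$ is a change of the coordinate at $Q_1$, so it is enough to replace $S$ by $S\times\C^{0|1}$.

Let $N$ be a module of type $\eps$.
Its contragredient $N'$ is the graded dual, with the action transported by the inversion $\gamma^+|_{u=0}$.
Let $\cc_N$ be the canonical element of the completed tensor product of $N$ and $N'$, and let $\mathsf p$ be the parity operator of $N$.
Set
$$\cc^+=(e^{uL_0}\ot1)\,\cc_N,\qquad \cc^-=(\mathsf p\,e^{uL_0}\ot1)\,\cc_N.$$
The operators $e^{uL_0}$ and $\mathsf p$ implement the dilation and the map $\theta\mapsto-\theta$.
Hence, by the definition of $N'$,
\begin{equation}\label{neck-eq}
\bigl(Y((\gamma^\pm)^*\si)\ot1+1\ot Y(\si)\bigr)\,\cc^\pm=0
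\end{equation}
for every section $\si$ of $\VV_{X^\pm}\ot\om$ on the neck which is a Laurent polynomial in the coordinates.
For $\psi\in\BB(\wt X;M\ot N\ot N')$ and $w\in M$ we define the formal series
$$\Sew^\pm\psi(w)=\psi(w\ot\cc^\pm).$$
Convergence of such a series means the convergence of each coefficient of its expansion in the odd coordinates on $S$.

\subsection{Convergence}

\begin{theorem}\label{sewing-thm}
(i) The series $\Sew^\pm\psi(w)$ converges absolutely and locally uniformly on $S\times\HH$.

\noindent
(ii) Its sum $\Sew^\pm\psi$ is a section of $\BB(X^\pm;M)$.

\noindent
(iii) The map $\Sew^\pm$ commutes with the connections, up to a scalar $1$-form which does not depend on $N$ or $\psi$.
\end{theorem}

\begin{proof}
We fix the sign and drop it from the notation.
Working near a point of $S\times\HH$, choose $\rho_j<r_j$ with $|q|<\rho_1\rho_2$.
Let $\Om$ be the complement of the discs $|z_j|\le\rho_j$ in the underlying curve of $\wt X$.
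It is also an open subset of the sewn curve.
Apply Lemma \ref{split-lem} to $\wt X$, and write $\psi=\psi^0\circ\hat f$.
Then $\psi^0$ is a finite combination of holomorphic families of spin blocks, with coefficients in the Grassmann algebra.

\noindent
(i) We claim that for every $k\ge0$ the series
\begin{equation}\label{series-eq}
\psi^0_k\bigl(v_1,x_1;\ldots;v_k,x_k;\hat f(w\ot\cc)\bigr)
\end{equation}
converges absolutely and locally uniformly for $(x_j)\in\Conf_k(\Om\setminus P)$.
For $k=0$ this is the assertion.

Expand $\hat f$ in the odd coordinates.
We get a finite sum of terms in which $w$ is replaced by another element of $M\ot\OO_{S_\bos}$, and finitely many operators
$$\frac1{2\pi\sqrt{-1}}\oint h(z_j)Y(v,z_j)\,dz_j$$
are applied to the two factors of $\cc$.
Here $v$ is $\tau$ or the conformal vector, and $h$ is meromorphic on the whole disc $|z_j|<r_j$, with a pole only at the origin (up to a factor $z_j^{1/2}$).
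Let $l$ be the number of these operators.
By Lemma \ref{prop-lem}, the corresponding term is an integral of $\psi^0_{k+l}$ over a product of $l$ nested circles.
We can take these circles in $\Om$, closer to the removed discs than all the $x_j$.

Now $\psi^0_{k+l}$ is a holomorphic family of $A$-blocks, with the $A$-module $V$ inserted at $k+l$ additional points outside the discs of radii $\rho_j$.
Apply Theorem \ref{even-thm}(ii) to it, taking for $U$ the even and the odd part of $N$.
The resulting series converge absolutely, and uniformly on the product of circles.
Integrating term by term proves the claim.

\noindent
(ii) Let $\Psi$ be the sum of \eqref{series-eq} for $k=1$.
For a section $\si$ of $\VV_{\wt X}\ot\om$ over an open subset of $\Om\setminus P$, we transport $\si$ to $\wt X_0$ by $f$ and pair it with $\Psi$.
By the last paragraph of Sec.~\ref{def-sec}, this gives a holomorphic $1$-form $\Psi(\si)$.
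If $\si$ is holomorphic on the annulus $R_j=\{\rho_j<|z_j|<r_j\}$, we set
$$I_j(\si)=\frac1{2\pi\sqrt{-1}}\oint\Psi(\si),$$
where the integral is over a circle $|z_j|=\mathrm{const}$ in $R_j$.
On sections of bounded weight, $I_j$ is continuous with respect to locally uniform convergence.
If $\si$ extends meromorphically to the disc, with a pole only at $Q_j$, then \eqref{cov-eq} gives
\begin{equation}\label{I-eq}
I_j(\si)=\psi\bigl(w\ot Y_{Q_j}(\si)\,\cc\bigr).
\end{equation}
In the same way, the sum of the residues of $\Psi(\si)$ at the $P_i$ is $\Sew\psi(Y_P(\si)w)$.
Thus, for $\si$ defined on $\Om\setminus P$, the residue theorem gives
\begin{equation}\label{res-eq}
\Sew\psi(Y_P(\si)w)+I_1(\si)+I_2(\si)=0.
\end{equation}

Now let $\si$ be a section over $X^\circ$.
The neck contains both $R_1$ and $R_2$, and on the neck $\si$ is a locally uniform limit of Laurent polynomials of bounded weight.
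For Laurent polynomials $I_1+I_2$ vanishes, by \eqref{neck-eq} and \eqref{I-eq}.
Hence $I_1(\si)+I_2(\si)=0$, and \eqref{res-eq} shows that $\Sew\psi$ is a block.

\noindent
(iii) Let $\pa$ be a coordinate vector field on $S\times\HH$.
Choose its lifts to $\wt X^\circ\times\HH$ and to $X^\circ$.
Let $\wt\eta_\bullet$ and $\eta_\bullet$ be their vertical parts in the coordinates at the $P_i$ and on the annuli $R_j$.
By \eqref{conn-eq},
\begin{align*}
(\nabla_\pa\Sew\psi-\Sew\nabla_\pa\psi)(w)={}&\sum_i\Sew\psi\bigl(T(\wt\eta_{P_i}-\eta_{P_i})w\bigr)
+\sum_j\psi\bigl(w\ot T_{Q_j}(\wt\eta_j)\,\cc\bigr)\\
&+\pa(u)\,\psi\bigl(w\ot(L_0\ot1)\cc\bigr).
\end{align*}
The difference of the two lifts is a superconformal vector field on $\Om\setminus P$.
Apply \eqref{lift-eq} and \eqref{res-eq} to it.
Up to a scalar multiple of $\Sew\psi(w)$, the first line becomes $I_1(\si_{\eta_1})+I_2(\si_{\eta_2})$.
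Differentiating the gluing equations, we see that on the neck $\eta_1-\gamma^*\eta_2$ is $\pa(u)$ times the dilation field, which acts by $-L_0$.
Since $I_1+I_2$ vanishes on sections holomorphic on the neck, the two lines cancel up to a scalar.
All the scalars come from \eqref{lift-eq} and from changes of coordinates in it, so they do not depend on $N$ or $\psi$.
\end{proof}

\begin{remark}\label{multi-rem}
The proof applies without change to several pairs of punctures with disjoint coordinate discs, by the last sentence of Theorem \ref{even-thm}(ii).
It gives absolute convergence in all the gluing parameters simultaneously.
\end{remark}

\section{Factorization}

\subsection{Modules in the rational case}\label{mod-sec}

From now on $V$ is simple, and $A$ is rational, $C_2$-cofinite and self-contragredient.
We use the following facts from \cite{DNR}.
The $A$-module $J$ is a simple current of order two.
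The map $N\mapsto N_{\bar0}$ is a bijection from the simple $V$-modules of both types, taken up to even isomorphism, to the irreducible $A$-modules.
We denote its inverse by $U\mapsto\hat U$.
The vertex operators identify $J\boxtimes U$ with the odd part of $\hat U$.

Every weak $A$-module is a direct sum of irreducible ones (see \cite{ABD}).
If $U$ is a homogeneous irreducible $A$-submodule of a weak $V$-module $W$, then it generates the simple submodule $U\oplus J\cdot U$.
Hence $W$ is a direct sum of simple modules, and restriction gives an isomorphism
\begin{equation}\label{Frob-eq}
\Hom_V(\hat U,W)\simeq\Hom_A(U,W)
\end{equation}
whenever $\hat U$ has the type of $W$.
If the types differ then $\Hom_A(U,W)=0$.

\begin{lemma}\label{exp-lem}
Let $p$ be a marked point of a curve, carrying an $A$-module $U$, with a coordinate disc that contains no other marked points.
Let $\phi(v,y)$ be a holomorphic, possibly multivalued, family of $A$-blocks with $v\in J$ inserted at a point $y$ of an annulus around $p$ in this disc.
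Assume that $\pa_y\phi(v,y)=\phi(L_{-1}v,y)$.
Let $\YY$ be the universal intertwining operator from $J\ot U$ to $J\boxtimes U$.
Then there is a unique $A$-block $\chi$, with $J\boxtimes U$ at $p$, such that
$$\phi(v,y)=\chi\circ\YY(v,y),$$
and the series on the right converges in the annulus.
\end{lemma}

\begin{proof}
The curve with the additional point $y$ is obtained by sewing the original curve at $p$ to the sphere with marked points $0,y,\infty$, with $q=1$.
The $A$-blocks on this sphere are the intertwining operators.
By Theorem \ref{even-thm}(iii), we have $\phi(v,y)=\chi_y\circ\YY(v,y)$ for a unique $\chi_y$, which depends holomorphically on $y$.
Both $\phi$ and $\YY$ have the derivative property, so $(\pa_y\chi_y)\circ\YY(v,y)=0$.
By the uniqueness, $\chi_y$ is constant.
\end{proof}

\subsection{Action of the fields at the new punctures}

In this subsection $S$ is a point and $u$ is fixed.
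Let $\wt C$ and $C$ be the curves underlying $\wt X$ and $X^\pm$, and choose $\Om$ as in the proof of Theorem \ref{sewing-thm}.
Note that the spin structures of $\wt X$, $X^+$ and $X^-$ agree over $\Om$.

Let $\WW$ be the superspace of correlation systems on $\Om$.
The modes of $V$ of type $\eps$ act on $\WW$ in two ways, which we denote by $Y_1$ and $Y_2$.
Namely, $(Y_j(\si)\Phi)_k$ is the integral of $\Phi_{k+1}$, with $\si$ inserted, over a circle in $R_j$ which is closer to the removed disc than $x_1,\ldots,x_k$, divided by $2\pi\sqrt{-1}$.
The two actions supercommute.

Let $U_1$, $U_2$ be $A$-modules, and let $F:U_1\ot U_2\to\WW$ be a linear map.
We say that $F$ is {\it admissible} if it commutes with both actions of the modes of $A$.
This is equivalent to the condition that each $F_k$ is an $A$-block on $\wt C$, with $U_j$ inserted at $Q_j$.
Indeed, one implication is the residue theorem on $\Om$ applied to $F_{k+1}$.
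Conversely, the restriction of $F_{k+1}$ to $v_1\in A$ is then the propagation of the $A$-block $F_k$, so its expansion at $Q_j$ is given by the action of $A$ on $U_j$.

Let $\WW^{\rm ad}\subset\WW$ be the sum of the images of all admissible maps.

\begin{lemma}\label{module-lem}
(i) The operators $Y_1$ and $Y_2$ define on $\WW^{\rm ad}$ two supercommuting structures of a weak $V$-module of type $\eps$.

\noindent
(ii) Let $U$ be an irreducible $A$-module, and let $F:U\ot U'\to\WW$ be admissible.
If $\hat U$ has type $\eps$, then $F_0$ is the restriction of a block in $\BB(\wt X;M\ot\hat U\ot\hat U')$.
Otherwise $F=0$.
\end{lemma}

\begin{proof}
(i) Let $F:U_1\ot U_2\to\WW$ be admissible, with $U_j$ irreducible.
For fixed $x_1,\ldots,x_k$, apply Lemma \ref{exp-lem} to $F_{k+1}$ at the point $Q_1$.
We obtain $A$-blocks $F'_k$, with $J\boxtimes U_1$ at $Q_1$, such that
\begin{equation}\label{odd-eq}
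Y_1(v,z)F(e_1\ot e_2)=F'\bigl(\YY(v,z)e_1\ot e_2\bigr),\qquad v\in J.
\end{equation}
The coefficients of the series $\YY(v,z)e_1$ span $J\boxtimes U_1$.
So \eqref{odd-eq} shows that $F'$ takes values in $\WW$, and hence it is admissible.
It follows that the modes of $Y_1$ preserve $\WW^{\rm ad}$, and that $Y_1(v,z)\Phi$ is truncated from below for $\Phi\in\WW^{\rm ad}$.
The Borcherds identity follows from property (2) of Definition \ref{system-def} by moving one circle across the other.
The sums in it are finite because of the truncation.
The vacuum acts as the identity by property (1).
The case of $Y_2$ is the same.

\noindent
(ii) The vanishing follows from (i) and Sec.~\ref{mod-sec}.
If the types agree, we use \eqref{Frob-eq} for $Y_1$ to view $F$ as an $A$-linear map $U'\to\Hom_V(\hat U,\WW^{\rm ad})$.
The target is a weak module under $Y_2$, and $U'$ is the even part of the simple module $\hat U'$.
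Using \eqref{Frob-eq} again, we extend $F$ to a map $\hat F:\hat U\ot\hat U'\to\WW^{\rm ad}$ compatible with both actions of $V$.
The residue theorem on $\Om$, applied to $\hat F_1$, says that $\hat F_0$ is a spin block.
\end{proof}

\begin{lemma}\label{comp-lem}
Let $\phi\in\BB(X^+;M)+\BB(X^-;M)\subset M^*$.
Using Theorem \ref{even-thm}(iii), write $\phi=\sum_U\Sew_A\phi^U$, where $\phi^U$ is an $A$-block on $\wt C$ with $U$ and $U'$ inserted at $Q_1$ and $Q_2$.
Then $\phi^U=F^U_0$ for an admissible map $F^U:U\ot U'\to\WW$.
\end{lemma}

\begin{proof}
By linearity we can assume that $\phi$ is a spin block on $X^+$ or on $X^-$.
Let $(\phi_k)$ be its correlation system.
For points $x_j\in\Om\setminus P$ the functional $\phi_k$ is an $A$-block on $C$.
Hence $\phi_k=\sum_U\Sew_AF_k^U$ for unique $A$-blocks $F_k^U$ on $\wt C$.
They are holomorphic in the $x_j$, since $\Sew_A$ is an isomorphism of holomorphic bundles.
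We have to check that the $F^U_k$ satisfy the conditions of Definition \ref{system-def}.

Property (1) follows from the uniqueness.
So does the derivative property, because its defect is an $A$-block by Theorem \ref{even-thm}(i).
It remains to check (2).

\medskip
\noindent
{\bf Case of an even field.}
For $v_1\in A$ the $A$-block $F_k^U$ is determined by its value on $\vac$.
So it is the propagation of $F^U_{k-1}$, and it has the required expansions.

\medskip
\noindent
{\bf Case of an odd field.}
Let $v_1\in J$, and let $p$ be either $x_2$ or one of the $P_i$.
The module $W$ inserted at $p$ is a $V$-module, so its vertex operators identify $J\boxtimes W$ with $W$.
By Lemma \ref{exp-lem}, for $x_1$ near $p$ we have $F_k^U=\chi^U\circ Y(v_1,z)$ for some $A$-blocks $\chi^U$.
Take a Laurent coefficient in $z$, apply $\Sew_A$ and sum over $U$.
These operations commute, by the locally uniform convergence.
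Since $\phi_k$ satisfies (2), we see that $\sum_U\Sew_A\chi^U$ agrees with $\phi_{k-1}$ on the images of the modes of $J$.
These images span $W$.
By the uniqueness, $\chi^U=F^U_{k-1}$.
\end{proof}

\subsection{The factorization theorem}

We return to an arbitrary base $S$.

\begin{theorem}\label{fact-thm}
In the situation of Sec.~\ref{glue-sec}, the map
$$(\Sew^+,\Sew^-):\ \bigoplus_N\BB(\wt X\times\HH;M\ot N\ot N')\longrightarrow\BB(X^+;M)\oplus\BB(X^-;M)$$
is an isomorphism of vector bundles on $S\times\HH$.
Here $N$ runs over the simple modules of type $\eps$, up to even isomorphism.
\end{theorem}

\begin{proof}
By Theorems \ref{bundle-thm} and \ref{sewing-thm}, this is a morphism of vector bundles.
So it is enough to prove that it is bijective on fibers, and we can assume that $S$ is a point and $u$ is fixed.
Let $\psi=(\psi^U)$ be an element of the source, where $\psi^U$ is the component with $N=\hat U$.
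Since $(1+\mathsf p)/2$ is the projection of $\hat U$ onto $U$, we have
\begin{equation}\label{GSO-eq}
\tfrac12(\Sew^+\psi+\Sew^-\psi)=\sum_U\Sew_A\bigl(\psi^U|_{M\ot U\ot U'}\bigr).
\end{equation}

\medskip
\noindent
{\bf Injectivity.}
Suppose that $\Sew^+\psi=\Sew^-\psi=0$.
By \eqref{GSO-eq} and Theorem \ref{even-thm}(iii), each $\psi^U$ vanishes on $M\ot U\ot U'$.
The vectors $e\in\hat U\ot\hat U'$ with $\psi^U(M\ot e)=0$ form a subspace invariant under both actions of $V$.
Indeed, each component of $\wt C$ contains one of the $P_i$, so a section over $\wt X^\circ$ can have arbitrary expansions at $Q_1$ and $Q_2$ to any finite order.
Since $U\ot U'$ generates $\hat U\ot\hat U'$, we get $\psi^U=0$.

\medskip
\noindent
{\bf Surjectivity.}
We first claim that
\begin{equation}\label{cap-eq}
\BB(X^+;M)\cap\BB(X^-;M)=0.
\end{equation}
A functional $\phi$ in the intersection has one-point functions $\phi_1^\pm$ on $X^\pm$.
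They have the same expansions at the $P_i$, so they agree on $\Om$.
Continuing from $R_1$ through the neck in the coordinate $z_1$, we get two expressions for $\phi^\pm_1$ on $R_2$.
For odd fields these expressions differ by a sign.
Hence the odd part of $\phi_1^\pm$ vanishes near some $P_i$, i.e., $\phi$ vanishes on the images of the modes of $J$ acting on $M_i$.
These images span $M_i$, so $\phi=0$.

Now let $\phi^\pm\in\BB(X^\pm;M)$.
Apply Lemmas \ref{comp-lem} and \ref{module-lem}(ii) to $\phi=(\phi^++\phi^-)/2$.
We obtain $\psi=(\psi^U)$ for which the right-hand side of \eqref{GSO-eq} is $\phi$.
Thus $\Sew^+\psi-\phi^+=\phi^--\Sew^-\psi$, and both sides vanish by \eqref{cap-eq}.
\end{proof}

\begin{cor}\label{NS-cor}
Suppose that no simple module of type $\eps$ admits an odd automorphism.
This is always the case for $\eps=\mathrm{NS}$.
Then
$$\Sew^+:\ \bigoplus_N\BB(\wt X\times\HH;M\ot N\ot N')\longrightarrow\BB(X^+;M)$$
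is an isomorphism, where $N$ runs over the simple modules of type $\eps$ up to isomorphism and change of parity.
\end{cor}

\begin{proof}
The weights of the even and of the odd part of a simple NS module differ by $1/2$ modulo $\Z$, so such a module has no odd automorphism.
Under our assumption the summands in Theorem \ref{fact-thm} come in pairs $N$, $\Pi N$.
The natural even isomorphism $N\ot N'\simeq\Pi N\ot(\Pi N)'$ takes $(\cc^+,\cc^-)$ to $(\cc^+,-\cc^-)$.
So the isomorphism of the theorem takes the form
$$(\psi,\psi')\mapsto\bigl(\Sew^+(\psi+\psi'),\ \Sew^-(\psi-\psi')\bigr),$$
and the assertion follows.
\end{proof}

\section{Holomorphic superconformal field theories}

We keep the assumptions of Sec.~\ref{mod-sec}.
We say that $V$ is {\it holomorphic} if $V$ and $\Pi V$ are its only simple NS modules.
In this case there is exactly one simple R module up to isomorphism and change of parity (see \cite{DZ}, \cite{DNR}).

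\begin{cor}\label{hol-cor}
Let $V$ be holomorphic, and let $X\to S$ be a punctured supercurve with connected fibers and with $n\ge1$ punctures, all of type NS.

\noindent
(i) The bundle $\BB(X;V^{\ot n})$ has total rank one, for any genus and for either parity of the spin structure.

\noindent
(ii) Suppose that $X$ is obtained from a supersphere by gluing $g$ pairs of NS punctures with disjoint coordinate discs.
Then this bundle is generated by the $g$-fold sewing of the genus $0$ correlation function.
The corresponding series converges absolutely on the whole domain of the gluing parameters.
\end{cor}

\begin{proof}
(i) By Theorem \ref{bundle-thm}, the rank can be computed on spin curves and is constant in families.
By Lemma \ref{prop-lem}, it does not depend on $n$.
The moduli space of spin curves of given genus and parity is connected, so the rank depends only on these two invariants.
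In genus $0$ it is equal to one.
Gluing a pair of NS punctures on a connected curve raises the genus by one and preserves the parity.
By Corollary \ref{NS-cor}, it also preserves the rank.
Thus it remains to consider the odd spin structure in genus $1$.

Take the sphere with one NS puncture and with R punctures at $0$ and $\infty$.
Of the two tori $X^\pm$, one is even and the other is odd.
The blocks on this sphere with the modules $V$, $N$, $N'$ are the invariant pairings of $N$ and $N'$, so they form a space isomorphic to $\End_V(N)$.
Either there are two simple R modules up to even isomorphism, each with $\dim\End_V(N)=1$, or there is one, with $\dim\End_V(N)=2$.
By Theorem \ref{fact-thm}, the ranks on $X^+$ and $X^-$ add up to two.
The rank on the even torus is one, so the same holds on the odd torus.

\noindent
(ii) This follows from Corollary \ref{NS-cor} and Remark \ref{multi-rem}.
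\end{proof}

\begin{thebibliography}{99}
\bibitem{ABD} T.~Abe, G.~Buhl, C.~Dong, {\it Rationality, regularity, and $C_2$-cofiniteness}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{AGNSV} L.~\'Alvarez-Gaum\'e, C.~Gomez, P.~Nelson, G.~Sierra, C.~Vafa, {\it Fermionic strings in the operator formalism}, Nuclear Phys. B 311 (1988).
\bibitem{Ba1} K.~Barron, {\it The moduli space of $N=1$ superspheres with tubes and the sewing operation}, Mem. Amer. Math. Soc. 162 (2003).
\bibitem{Ba2} K.~Barron, {\it The notion of $N=1$ supergeometric vertex operator superalgebra and the isomorphism theorem}, Commun. Contemp. Math. 5 (2003).
\bibitem{Ba3} K.~Barron, {\it Superconformal change of variables for $N=1$ Neveu--Schwarz vertex operator superalgebras}, J. Algebra 277 (2004).
\bibitem{Cohn} J.~D.~Cohn, {\it Modular geometry of superconformal field theory}, Nuclear Phys. B 306 (1988).
\bibitem{DGT} C.~Damiolini, A.~Gibney, N.~Tarasca, {\it On factorization and vector bundles of conformal blocks from vertex algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).
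\bibitem{DNR} C.~Dong, S.-H.~Ng, L.~Ren, {\it Vertex operator superalgebras and the 16-fold way}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{DZ} C.~Dong, Z.~Zhao, {\it Modularity in orbifold theory for vertex operator superalgebras}, Comm. Math. Phys. 260 (2005).
\bibitem{Duncan} J.~F.~Duncan, {\it Super-moonshine for Conway's largest sporadic group}, Duke Math. J. 139 (2007).
\bibitem{FKP} G.~Felder, D.~Kazhdan, A.~Polishchuk, {\it The moduli space of stable supercurves}, arXiv:2006.13271.
\bibitem{FBZ} E.~Frenkel, D.~Ben-Zvi, {\it Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.
\bibitem{FS} E.~Frenkel, M.~Szczesny, {\it Twisted modules over vertex algebras on algebraic curves}, Adv. Math. 187 (2004).
\bibitem{Gui} B.~Gui, {\it Convergence of sewing conformal blocks}, Commun. Contemp. Math. 26 (2024).
\bibitem{Gui2} B.~Gui, {\it Sewing and propagation of conformal blocks}, New York J. Math. 30 (2024).
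\bibitem{GZ} B.~Gui, H.~Zhang, {\it Analytic conformal blocks of $C_2$-cofinite vertex operator algebras I: propagation and dual fusion products}, arXiv:2305.10180.
\bibitem{Heluani} R.~Heluani, {\it SUSY vertex algebras and supercurves}, Comm. Math. Phys. 271 (2007).
\bibitem{HvE} R.~Heluani, J.~Van Ekeren, {\it Characters of topological $N=2$ vertex algebras are Jacobi forms on the moduli space of elliptic supercurves}, Adv. Math. 306 (2017).
\bibitem{Manin} Yu.~I.~Manin, {\it Neveu--Schwarz sheaves and differential equations for Mumford superforms}, J. Geom. Phys. 5 (1988).
\bibitem{Penkov} I.~B.~Penkov, {\it $\mathcal D$-modules on supermanifolds}, Invent. Math. 71 (1983).
\bibitem{Segal} G.~Segal, {\it The definition of conformal field theory}, in: Topology, geometry and quantum field theory, Cambridge Univ. Press, 2004.
\bibitem{TUY} A.~Tsuchiya, K.~Ueno, Y.~Yamada, {\it Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).
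\bibitem{VV} E.~Verlinde, H.~Verlinde, {\it Multiloop calculations in covariant superstring theory}, Phys. Lett. B 192 (1987).
\bibitem{Zhu} Y.~Zhu, {\it Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}

\end{document}
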